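\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\GL{\mathrm{GL}}
\def\Sel{\mathrm{Sel}}
\def\Stab{\mathrm{Stab}}
\def\vol{\operatorname{vol}}
\def\rad{\operatorname{rad}}
\def\ord{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Repulsion between torsors, and the average rank of elliptic curves ordered by conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We deduce from Vojta's inequality, a proof of which was recently announced, that the $n$-Selmer groups of elliptic curves over $\Q$, ordered by conductor, have average size $3,4,7,6$ for $n=2,3,4,5$. The average rank in this ordering is therefore at most $21/20$. The proof combines a repulsion principle for torsors with a count of Selmer elements in thin regions. It also uses the work of Bhargava--Shankar on the ordering by height and a tail estimate of Jeong--Oh--Park. For curves whose height is at most a power of the conductor slightly larger than one, the averages are obtained without Vojta's inequality. As an example of the method, we count integral binary quartic forms by discriminant.
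\end{abstract}

\tableofcontents

\section{Introduction}\label{s:1}
Our purpose is to prove that the average rank of the elliptic curves
\begin{align}
E_{A,B}\colon y^2=x^3+Ax+B,\qquad A,B\in\Z,\qquad D:=4A^3+27B^2\neq0
\end{align}
is at most $21/20$ when they are ordered by their conductors $N_E$. The pair $(A,B)$ is taken to be primitive, meaning that no prime satisfies both $p^4\mid A$ and $p^6\mid B$, so that each elliptic curve over $\Q$ occurs once. The bound comes from the formula
\begin{align}\label{eq:main}
\lim_{X\to\infty}\frac{\sum_{N_E<X}\#\Sel_n(E)}{\#\{E\colon N_E<X\}}=\sigma(n),\qquad n=2,3,4,5,
\end{align}
in which $\sigma(n)$ is the sum of the divisors of $n$. We prove the same formula for the ordering by minimal discriminant.

These results depend on Vojta's inequality, stated below as Theorem~\ref{t:vojta}. It was conjectured in \cite{Vojta}, and a proof was announced in December 2026 in \cite{OpenAI}. We quote it without having checked that proof, and the reader may prefer to regard it as a hypothesis. Independently of it, we prove \eqref{eq:main} for the curves with $H(E)\le N_E^{1+\delta}$. Here $\delta>0$ is an absolute constant, and
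\begin{align}
H(E_{A,B})=H(A,B)=\max\{4|A|^3,27B^2\}
\end{align}
is the height.

For curves ordered by height, the averages in question are theorems of Bhargava and Shankar \cite{BS2,BS3,BS4,BS5}. The conjectures on ranks which come from families of $L$-functions, however, refer to the conductor. For that ordering, the closest earlier result is due to Shankar, Shankar and Wang \cite{SSW}. They obtain the average $3$ for $n=2$ among the curves which have good reduction at $2$ and $3$, whose $j$-invariant is at most the logarithm of the discriminant, and whose discriminant divided by the conductor is squarefree. As far as we know, the average rank of all curves, ordered by conductor or by discriminant, had not been shown to be finite.

Even the number of curves has been determined only recently. Chan and Koymans \cite{CK} derived its asymptotic growth in terms of the discriminant from the $abc$ conjecture. Jeong, Oh and Park \cite{JOP} derived from Vojta's inequality that the number of curves of conductor less than $X$ is asymptotic to a constant times $X^{5/6}$. A count of curves does not yield \eqref{eq:main}, because a sparse set of curves could carry most of the Selmer elements. The bound $\#\Sel_2(E)\ll|D|^{0.2785}$ of \cite{BSTTTZ} is far too weak to exclude this.

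We divide the curves of conductor less than $X$ according to the ratio
\begin{align}
\rho(E)=H(E)/N_E .
\end{align}
When $\rho(E)>X^\delta$, the estimate of \cite{JOP} saves a power of $X$, and it is enough to know that an individual Selmer group has size $O(N_E^\epsilon)$. To show this, we attach a short vector to each torsor, and use Vojta's inequality to prevent many of these vectors from lying close together. The use of Vojta's inequality on a product to keep points apart is due to McKinnon \cite{McKinnon}, and it is also the method of \cite{JOP}. In our case the points are defined over different number fields. What matters is that these fields are ramified only at the same primes.

When $\rho(E)$ is large but less than $X^\delta$, we cannot afford to lose a factor $X^\epsilon$. Here we count genus one models whose invariants lie close to the discriminant locus, at the real place and at finite places simultaneously. Finally, the curves with bounded $\rho(E)$ fall into finitely many families, to which we transfer the theorems of Bhargava and Shankar.

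The same division settles a classical counting problem. Binary quadratic and cubic forms were counted by discriminant by Gauss, Mertens, Siegel and Davenport, whereas quartic forms were counted in \cite{BS2} by height. Using Vojta's inequality again, we show that the number of classes of irreducible integral binary quartic forms with absolute discriminant less than $X$ is asymptotic to an explicit constant times $X^{5/6}$.

A word on terminology is in order. By the average rank we mean the upper limit of the finite averages, as we do not show that they converge. The letter $\epsilon$ denotes an arbitrarily small positive number, and implied constants may depend on $\epsilon$ and $n$.

The sections are arranged as follows. In Section~\ref{s:2}, we turn Vojta's inequality into a bound for heights of tangent spaces. In Section~\ref{s:3}, we apply it to torsors. Section~\ref{s:4}, which is independent of Vojta's inequality, contains the estimates in thin regions. Section~\ref{s:5} treats binary quartic forms, and Section~\ref{s:6} contains the main theorem and its proof.

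Two limitations should be mentioned. First, in the ordering by height, the bound $21/20$ is improved to $0.885$ in \cite{BS5} by means of root numbers. That argument depends on local densities which change with the ordering, and we do not claim the improved constant. Second, Section~\ref{s:3} applies to every $n$. The restriction to $n\le5$ comes from the parametrisations used in Section~\ref{s:4} and from the known averages by height.

\section{Vojta's inequality and the height of a tangent space}\label{s:2}
In this section we put Vojta's inequality into a form which makes sense for an arbitrary subvariety of an affine space.

Let $F$ be a number field. For a place $w$ of $F$ above a place $v$ of $\Q$, let $|\cdot|_w$ extend the usual absolute value of $\Q_v$. Every sum $\sum_w$ is understood to carry the weights $[F_w:\Q_v]/[F:\Q]$. We write
\begin{align}
h(x)=\sum_w\log\max\{1,|x_1|_w,\dots,|x_a|_w\},\qquad d(F)=\frac{\log|\mathrm{Disc}(F)|}{[F:\Q]}
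\end{align}
for $x\in F^a$. The following is \cite[Theorem~A]{OpenAI}, as recorded in \cite[Theorem~2.2]{JOP}.

\begin{theorem}\label{t:vojta}
Let $W$ be a smooth projective variety over a number field $k$, let $\mathcal D$ be a reduced divisor with normal crossings, possibly empty, and let $L$ be a big line bundle. Given $e\ge1$ and $\eta>0$, there is a proper closed subset of $W$ outside which every point $x$ with $[k(x):k]\le e$ satisfies
\begin{align}
h_{K_W+\mathcal D}(x)\le N^{(1)}(\mathcal D,x)+d(k(x))+\eta h_L(x)+O(1).
\end{align}
\end{theorem}

Here $N^{(1)}$ is the truncated counting function, relative to a fixed model and a fixed finite set of places. It vanishes when $\mathcal D$ is empty, which is the only case we use directly.

Let $Y\subset\mathbb A^a$ be a geometrically irreducible variety over $k$ of dimension $r\ge1$. Let $\mathcal L$ be a finite set of linear forms over $k$ which contains the coordinates.

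\begin{definition}
A \emph{box} around $x\in Y(F)$ at a place $w$ consists of a basis $y_1,\dots,y_a$ of the space of linear forms, taken from $\mathcal L$, and positive numbers $b_1,\dots,b_a$ such that $|y_i(x)|_w\le b_i$. It is \emph{standard} if the $y_i$ are the coordinates and all $b_i$ are $1$. For $\tau\in\bigwedge^rF^a$, put
\begin{align}
\beta_w=\max_i\max\{b_i,b_i^{-1}\},\qquad \|\tau\|_w=\max_{\#I=r}\frac{|y_I(\tau)|_w}{b_I},
\end{align}
where $y_I=\bigwedge_{i\in I}y_i$ and $b_I=\prod_{i\in I}b_i$.
\end{definition}

\begin{proposition}\label{p:tangent}
Given $Y$, $\mathcal L$ and $e$, there are a proper closed subset $Y_0\subset Y$, containing the singular locus, and a constant $C$ with the following property. Let $x\in(Y\setminus Y_0)(F)$ satisfy $[k(x):k]\le e$, and let $\tau$ generate $\bigwedge^rT_xY$. For any choice of boxes around $x$, almost all of them standard, we have
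\begin{align}\label{eq:tangent}
\sum_w\log\|\tau\|_w\le3\sum_w\log\beta_w+d(k(x))+h(x)+C.
\end{align}
\end{proposition}

\begin{proof}
Each ordered tuple $(y_1,\dots,y_r)$ from $\mathcal L$ with $dy_1\wedge\dots\wedge dy_r\ne0$ on $Y$ defines a dominant rational map
\begin{align}
u=(y_1/y_2,\dots,y_{r-1}/y_r,\,y_r)\colon Y\dashrightarrow(\mathbb P^1)^r.
\end{align}
Choose a smooth projective variety $W$, birational to $Y$, on which these finitely many maps and the map to $\mathbb P^a$ are morphisms. The pullback $L$ of $\mathcal O_{\mathbb P^a}(1)$ is big.

Fix a non-zero rational $r$-form $\omega$ on $W$, and write $du_1\wedge\dots\wedge du_r=J_u\omega$. The form $du_1\wedge\dots\wedge du_r$ on $(\mathbb P^1)^r$ has double poles along the divisors at infinity and no others. Hence
\begin{align}
\mathrm{div}(\omega)+\mathrm{div}(J_u)+2\sum_iu_i^*(\infty)\ge0 .
\end{align}
If $\lambda_w$ is a system of local heights for $\mathrm{div}(\omega)$, it follows that
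\begin{align}\label{eq:local}
\lambda_w(x)\ge\log|J_u(x)|_w-2\sum_i\log^+|u_i(x)|_w-\gamma_w
\end{align}
on a dense open subset. The constants $\gamma_w$ depend only on the place of $\Q$ below $w$, and vanish for almost all such places.

Take $Y_0$ so that, outside it, $W$ is isomorphic to $Y$, the form $\omega$ has no zero or pole, and \eqref{eq:local} holds for every $u$. We also require that the members of $\mathcal L$ which are not identically zero on $Y$ have no zero outside $Y_0$, and that Theorem~\ref{t:vojta} applies there with $\mathcal D$ empty and $\eta=1$.

By the product formula, we may assume that $\omega(\tau)=1$. Given $w$, choose $I$ attaining the maximum in $\|\tau\|_w$, and number its members so that $|y_1(x)|_w\le\dots\le|y_r(x)|_w$. For the corresponding $u$, we have $|u_i(x)|_w\le1$ for $i<r$ and $|u_r(x)|_w\le\beta_w$. Moreover,
\begin{align}
|J_u(x)|_w=\frac{|y_I(\tau)|_w}{|y_2(x)\cdots y_r(x)|_w}\ge b_1\|\tau\|_w .
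\end{align}
Thus $\lambda_w(x)\ge\log\|\tau\|_w-3\log\beta_w-\gamma_w$. The sum of the left hand sides is $h_{K_W}(x)+O(1)$, which is at most $d(k(x))+h(x)+O(1)$.
\end{proof}

The coefficients on the right of \eqref{eq:tangent} do not grow with $r$. This is the feature that we shall exploit.

\section{Repulsion between torsors}\label{s:3}
We now bound an individual Selmer group, and thereby dispose of the curves for which $\rho(E)$ exceeds a power of $X$. For a finite set $S$ of primes, let $P$ be their product, and let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $S$ and infinity. Fix an embedding $\overline\Q\subset\C$.

Let $M$ be a finite simple $G_S$-module of order $m\ge2$. Constants may depend on $m$. A cocycle $c\colon G_S\to M$ defines a torsor, whose ring of integral functions is
\begin{align}
O_c=\{x\colon M\to\overline\Z\ \colon\ \sigma(x(t))=x(\sigma t+c(\sigma))\text{ for all }\sigma,t\}.
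\end{align}
This is the maximal order of an \'etale algebra of degree $m$ unramified outside $S$. We regard it as a Euclidean lattice inside $\C^M$, of covolume $O(P^{m/2})$. Let $\Lambda_c$ be the sublattice of elements of trace zero. As in the counting of number fields \cite{Schmidt}, we single out a shortest non-zero vector $x_c\in\Lambda_c$.

\begin{lemma}\label{l:short}
The vector $x_c$ determines $c$, and $1\le|x_c|\ll P^{m/2}$. There are $m-1$ linear forms on $\overline\Q^M$ which take integer values on $O_c$, which are independent on the hyperplane of trace zero, and whose coefficients have all their conjugates $O(1/|x_c|)$.
\end{lemma}

\begin{proof}
The translations of $M$ which preserve $x_c$ form a submodule. It is zero, since $x_c$ is not constant and $M$ is simple. Hence $c(\sigma)$ is determined by the relation defining $O_c$.

The conjugates of a coordinate of $x_c$ are again coordinates, so $|x_c|\ge1$. The map $\xi\mapsto m\xi-\mathrm{Tr}(\xi)$ is $m$ times an orthogonal projection, and it sends $O_c$ into $\Lambda_c$. So $\Lambda_c$ has covolume $O(P^{m/2})$, and Minkowski's theorem gives the upper bound.

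For the linear forms, take the coordinates of $m\xi-\mathrm{Tr}(\xi)$ in a reduced basis of $\Lambda_c$. Their coefficients are $O(1/|x_c|)$. By duality for the trace form, their coefficient vectors lie in $O_c\otimes\Q$, so conjugation only permutes the coefficients.
\end{proof}

\begin{lemma}\label{l:tame}
Let $w$ be a place of $\overline\Q$ above a prime $p>m$. The span of $O_c$ over the valuation ring of $\overline\Q_p$ is defined by inequalities
\begin{align}
|y_i(\xi)|_w\le b_i,\qquad p^{-1}\le b_i\le1,\qquad 1\le i\le m,
\end{align}
where the $b_i$ are rational powers of $p$, and the $y_i$ are independent linear forms whose non-zero coefficients are $m!$-th roots of unity.
\end{lemma}

\begin{proof}
Since $p>m$, the ramification is tame. Thus $O_c\otimes\Z_p^{\mathrm{nr}}$ is a product of rings $\Z_p^{\mathrm{nr}}[\pi]$ with $\pi^e=p$ and $e\le m$. On the $e$ coordinates belonging to one factor, the basis element $\pi^j$, for $0\le j<e$, is the vector $(\zeta^{ij}\pi^j)_{i\bmod e}$, where $\zeta$ is a primitive $e$-th root of unity. As $e$ is a unit, the forms $\sum_i\zeta^{-ij}\xi_i$ and the bounds $p^{-j/e}$ have the required property.
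\end{proof}

\begin{proposition}\label{p:H1}
For any finite $G_S$-module $M$ of order $m$, we have $\#H^1(G_S,M)\ll_{m,\epsilon}P^\epsilon$. In particular, $\#\Sel_n(E)\ll N_E^\epsilon$.
\end{proposition}

\begin{proof}
The second assertion follows from the first, applied to $E[n]$ and the primes dividing $nN_E$. For the first, the long exact sequence allows us to assume that $M$ is simple. Suppose that the assertion fails for some $m$ and some $\epsilon<1$. By Hermite's theorem, there is then a sequence of pairs $(S,M)$ with $P\to\infty$ and $\#H^1(G_S,M)\ge P^\epsilon$. Put $\kappa=P^{-\epsilon/(4m)}$, and fix an integer $s$ with
\begin{align}\label{eq:s}
(s-m)\,\frac{\epsilon}{4m}>2m+7 .
\end{align}

We first construct a variety. Choose one cocycle in each class. The lengths of the vectors $x_c$ fall into $O(\log P)$ intervals $[\lambda,2\lambda)$ with $1\le\lambda\ll P^{m/2}$. The ball of radius $2\lambda$ in $\C^m$ is covered by $O(\kappa^{-2m})$ sets of diameter $\kappa\lambda$. Hence, for some $\lambda$, there is a set $\mathcal G$ of $\gg P^{\epsilon/2}/\log P$ distinct vectors $x_c$, with lengths in $[\lambda,2\lambda)$ and mutual distances at most $\kappa\lambda$.

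Number the elements of $M$ so that the first coordinate takes at least $(\#\mathcal G)^{1/m}$ values on $\mathcal G$. This number tends to infinity. A non-zero polynomial cannot vanish on a product of sets which all have more elements than its degree, and there are only countably many polynomials over $\overline\Q$. We can therefore choose, for each term of the sequence, a point
\begin{align}
x=(x^{(1)},\dots,x^{(s)})\in\mathcal G^s\subset\mathbb A^{ms}(\overline\Q)
\end{align}
so that any given non-zero polynomial over $\overline\Q$ in $x^{(1)}_1,\dots,x^{(s)}_1$ vanishes for only finitely many terms.

Let $Y$ be a minimal closed subset over $\overline\Q$ containing $x$ for infinitely many terms, and discard the other terms. Then $Y$ is irreducible, its dimension $r$ is at least $s$, and each of its proper closed subsets contains $x$ for only finitely many terms. Let $\mathcal L$ consist of the linear forms whose non-zero coefficients are $m!$-th roots of unity, and let $k$ be a number field over which $Y$ and $\mathcal L$ are defined. The degree of $x$ is at most $(m!)^s$, so Proposition~\ref{p:tangent} applies to all but finitely many terms. From now on, constants may depend on $s$ and $Y$.

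Let $\tau$ generate $\bigwedge^rT_xY$. Apply Lemma~\ref{l:short} to each of the $s$ blocks of coordinates. Since every block has trace zero on $Y$, some $r$ of the resulting forms have a wedge product $\ell$ with $\ell(\tau)\ne0$. Let $F$ be a number field over which all these objects are defined. We choose boxes at its places, and compare $|\ell(\tau)|_w$ with $\|\tau\|_w$.

If $w$ lies above $p\notin S$, take the standard box. The discriminants of the rings $O_c$ are prime to $p$, so our forms have integral coefficients at $w$, and $|\ell(\tau)|_w\le\|\tau\|_w$. If $p\in S$ and $p\le m$, take the standard box again. The power of $p$ in these discriminants is bounded, so $|\ell(\tau)|_w\ll\|\tau\|_w$.

If $p\in S$ and $p>m$, use Lemma~\ref{l:tame} in each block. This gives a box around $x$ with $\beta_w\le p$. Each of our forms has absolute value at most $1$ on this box, so its coefficient at $y_i$ has absolute value at most $1/b_i$. Thus $|\ell(\tau)|_w\le\|\tau\|_w$.

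If $w$ is infinite, the corresponding conjugate of $x$ is obtained by permuting the coordinates within each block. So there are permutations $\pi_i$ such that
\begin{align}
|x^{(1)}_t|_w\le2\lambda,\qquad |x^{(i)}_{\pi_i(t)}-x^{(1)}_t|_w\le\kappa\lambda\qquad(2\le i\le s,\ 1\le t\le m).
\end{align}
These inequalities define a box with $\beta_w\le2\lambda/\kappa$. Only $m$ of its bounds differ from $\kappa\lambda$, so $b_I\ll\lambda^r\kappa^{r-m}$ for every $I$. Our forms have coefficients $O(1/\lambda)$ in this basis. Therefore $|\ell(\tau)|_w\ll\kappa^{r-m}\|\tau\|_w$.

The product formula for $\ell(\tau)$ now gives
\begin{align}\label{eq:lower}
\sum_w\log\|\tau\|_w\ge(s-m)\,\frac{\epsilon}{4m}\log P-O(1).
\end{align}
On the other hand, $k(x)$ has bounded degree and is unramified outside $S$ and a fixed finite set, so $d(k(x))\le\log P+O(1)$. Also $h(x)\le\log2\lambda$. Since $\lambda\ll P^{m/2}$ and $\kappa^{-1}\le P$, Proposition~\ref{p:tangent} bounds the left hand side of \eqref{eq:lower} by
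\begin{align}
4\log P+3\log(2\lambda/\kappa)+\log2\lambda+O(1)\le(2m+7)\log P+O(1).
\end{align}
As $P\to\infty$, this contradicts \eqref{eq:s}.
\end{proof}

We combine this with the following consequence of Theorem~\ref{t:vojta}, which is \cite[Proposition~3.2]{JOP}.

\begin{theorem}\label{t:JOP}
Let $X\ge1$ and $Z>0$. The number of curves $E_{A,B}$ with $AB\ne0$, $N_E<X$ and $\rho(E)>Z$ is $O(X^{5/6+\epsilon}Z^{-1/6})$. The number with $AB=0$ and $N_E<X$ is $O(X^{1/2+\epsilon})$.
\end{theorem}

\begin{corollary}\label{c:deep}
For $n\ge1$ and $0<\delta\le1$, we have
\begin{align}
\sum_{N_E<X,\ \rho(E)>X^\delta}\#\Sel_n(E)\ll X^{5/6-\delta/6+\epsilon}.
\end{align}
\end{corollary}

\section{Selmer elements in thin regions}\label{s:4}
This section provides upper bounds for the number of Selmer elements subject to a real condition and to congruence conditions. Theorem~\ref{t:vojta} is not used here.

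For $\Omega\subset\R^2$, write $|\Omega|$ for its area, and put
\begin{align}
\Omega_T=\{(T^{1/3}A,T^{1/2}B)\colon(A,B)\in\Omega\},
\end{align}
which has area $|\Omega|T^{5/6}$. The thin regions that we need are
\begin{align}\label{eq:cone}
\Gamma(\eta)=\{H<1,\ |D|<\eta H\},\qquad\text{with}\qquad|\Gamma(\eta)|\ll\eta .
\end{align}
The estimate follows by homogeneity, since $D$ has only simple zeros on each side of the rectangle $H=1$.

Let $n\in\{2,3,4,5\}$. Let $V$ be, respectively, the space of binary quartic forms, of ternary cubic forms, of pairs of quaternary quadratic forms, or of quintuples of alternating $5\times5$ matrices. Let $G$ be the semisimple group which acts on $V$ in \cite{BS2,BS3,BS4,BS5}. There are two invariants $A,B\in\Q[V]$, and an element $v$ with $D(v)\neq0$ defines an $n$-covering of $E=E_{A(v),B(v)}$. We call $v$ \emph{soluble} over a field if the covering has a point over that field. The \emph{order} of $v\in V(\Q)$ is the order of its class in $H^1(\Q,E[n])$. Multiplying $v$ by $T^{1/g}$, where $g=\frac65\dim V$, multiplies $A$ and $B$ by $T^{1/3}$ and $T^{1/2}$. Put
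\begin{align}
m_p(v)=\#\bigl(G(\Z_p)\backslash\{\gamma\in G(\Q_p)\colon\gamma v\in V(\Z_p)\}\bigr),
\end{align}
and define $m(v)$ in the same way using $\Z$ and $\Q$.

With a suitable normalisation of $A$ and $B$, we have the following facts. They are taken from the sections of \cite{BS2,BS3,BS4,BS5} on parametrisation, on reduction theory and the cusp, and on volumes. The parametrisations rest on \cite{BSD,CFS,Fisher1,Fisher2}.
\begin{enumerate}
\item[(a)] Over a field $K$ of characteristic zero, the $G(K)$-orbits with the invariants of $E$ inject into $H^1(K,E[n])$, and the soluble ones correspond to $E(K)/nE(K)$. The stabilisers are isomorphic to $E[n]$.
\item[(b)] For primitive $(A,B)$, the elements of $\Sel_n(E_{A,B})$ correspond to the everywhere locally soluble $G(\Q)$-orbits with invariants $(A,B)$. Each of these orbits meets $V(\Z)$.
\item[(c)] Let $d\gamma$ come from an invariant top form on $G$ over $\Q$. There is $\mathcal J\in\Q^\times$ such that, over $\R$ or $\Q_p$, and for any local section $s$ of the invariants, the map $(\gamma,A,B)\mapsto\gamma s(A,B)$ pulls $dv$ back to $|\mathcal J|\,d\gamma\,dA\,dB$, with the absolute value of that field.
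\item[(d)] We have $m(v)=\prod_pm_p(v)$. There is a fundamental domain $\mathcal F$ for $G(\Z)\backslash G(\R)$ contained in a Siegel set, and $\vol(\mathcal F)\prod_p\vol G(\Z_p)=n$.
\item[(e)] The soluble real orbits with $H=1$ and $D\neq0$ have a bounded semialgebraic set of representatives. Let $R(\Omega)$ consist of those positive multiples of its members whose invariants lie in $\Omega$. Let $v_0$ be the coordinate of lowest weight. For a suitable compact semialgebraic set $G_0\subset G(\R)$ with non-empty interior, and some $\theta>0$,
\begin{align}\label{eq:cusp}
\int_{\mathcal F}\#\{v\in V(\Z)\cap\gamma G_0R(\{H<T\})\colon v\text{ has order }n,\ v_0=0\}\,d\gamma\ll T^{5/6-\theta}.
\end{align}
\end{enumerate}
We shall decrease $\theta$ when necessary. The next proposition is the averaging argument of Bhargava and Shankar. Since we ask only for an upper bound, the points of smaller order need not be removed, and the error term saves a power.

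\begin{proposition}\label{p:orbits}
Let $\Omega\subset\{H<1\}$ be semialgebraic. Let $\phi\colon V(\Z)\to[0,1]$ be $G(\Z)$-invariant and periodic modulo $Q$, with mean value $\nu(\phi)$. For $T\ge1$,
\begin{align}
\sum_v\frac{\phi(v)}{\#\Stab_{G(\Z)}(v)}\le\frac{|\mathcal J|\vol(\mathcal F)}{n}\,\nu(\phi)\,|\Omega|\,T^{5/6}+O(Q^{\dim V}T^{5/6-\theta}),
\end{align}
where $v$ runs over the $G(\Z)$-orbits in $V(\Z)$ which have order $n$, are soluble over $\R$, and have invariants in $\Omega_T$. The implied constant depends only on the number and the degrees of the polynomials defining $\Omega$.
\end{proposition}

\begin{proof}
We may assume that $D$ has constant sign on $\Omega$, so that $\#E(\R)[n]$ is constant. Regard $\mathcal B=G_0R(\Omega_T)$ as a multiset. By unfolding, the sum equals
\begin{align}\label{eq:unfold}
\frac1{\#E(\R)[n]\cdot\vol(G_0)}\int_{\mathcal F}\ \sum_{v\in V(\Z)\cap\gamma\mathcal B,\ v\text{ of order }n}\phi(v)\,d\gamma .
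\end{align}
By (a) and (c), the volume of $\gamma\mathcal B$ is $|\mathcal J|\vol(G_0)\cdot\#(E(\R)/nE(\R))\cdot|\Omega|T^{5/6}$. Note that $\#(E(\R)/nE(\R))=\#E(\R)[n]/n$.

Let $w_i(\gamma)$ be the weights of the coordinates, evaluated on the torus component of $\gamma$. Their product is $1$, and $w_0\ll w_i$ on $\mathcal F$. On $\gamma\mathcal B$ we have $v_i\ll T^{1/g}w_i(\gamma)$. If $T^{1/g}w_0(\gamma)$ is smaller than a suitable constant, every integral point of $\gamma\mathcal B$ has $v_0=0$, and \eqref{eq:cusp} applies.

For the other $\gamma$, all these bounds on the coordinates are $\gg1$. We drop the condition on the order, and apply Davenport's lemma \cite{Davenport} to each residue class modulo $Q$. It bounds the difference between the number of lattice points and the volume in terms of the volumes of the coordinate projections. The inner sum in \eqref{eq:unfold} is thus at most
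\begin{align}
\nu(\phi)\vol(\gamma\mathcal B)+O\bigl(Q^{\dim V}T^{5/6}(T^{1/g}w_0(\gamma))^{-\alpha}\bigr)
\end{align}
with $\alpha=1$, and hence with any $\alpha\in(0,1]$. Haar measure on a Siegel set decays like a positive power of each simple root, so $w_0^{-\alpha}$ is integrable over $\mathcal F$ for small $\alpha$. Integration gives the result.
\end{proof}

To pass from integral orbits to Selmer elements, we use the weight $1/m_p$. We need to know its period uniformly in $p$.

\begin{lemma}\label{l:period}
There is an integer $C$, depending only on $n$, with the following property. Let $e\ge0$, and let $v,v'\in V(\Z_p)$ satisfy $\ord_pD(v)\le e$ and $\ord_pD(v')\le e$. If $v\equiv v'\pmod{p^{C(e+1)}}$, then $m_p(v)=m_p(v')$.
\end{lemma}

\begin{proof}
The reductive group $G_\Q$ acts with finite stabilisers on the affine variety $U=\{D\neq0\}$. All points of $U$ are therefore properly stable, and the action is proper \cite[Corollary~2.5]{GIT}. Being proper and affine, the map $(\gamma,v)\mapsto(\gamma v,v)$ is finite. So each matrix entry of $\gamma$ acting on $V$ satisfies a fixed monic equation, whose coefficients are polynomials over $\Q$ in $v$, $\gamma v$ and $D(v)^{-1}$. If $v$ and $\gamma v$ are integral, it follows that $p^{C(e+1)}\gamma$ is an integral matrix for a suitable $C$. Then $\gamma v'$ is integral. The converse follows by symmetry.
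\end{proof}

Let $s_n(E)$ be the number of elements of order $n$ in $\Sel_n(E)$, and put $s_1(E)=1$. For $n\le5$, we have
\begin{align}\label{eq:orders}
\#\Sel_n(E)\le4\sum_{j\mid n}s_j(E),\qquad\text{and}\qquad\#\Sel_n(E)=\sum_{j\mid n}s_j(E)\ \text{ if }E(\Q)[n]=0.
\end{align}
This is clear unless $n=4$. In that case it follows from the exact sequence $E(\Q)[2]\to\Sel_2\to\Sel_4\to\Sel_2$, because the composite $\Sel_4\to\Sel_2\to\Sel_4$ is multiplication by $2$.

Within one rational orbit, the integral orbit of $v'$ accounts for $\#E(\Q)[n]/\#\Stab_{G(\Z)}(v')$ of the cosets counted by $m(v)$. By (b) and (d), we obtain
\begin{align}\label{eq:mass}
\frac{s_n(E)}{\#E(\Q)[n]}=\sum_v\frac1{\#\Stab_{G(\Z)}(v)}\prod_p\frac1{m_p(v)},
\end{align}
where $v$ runs over the everywhere locally soluble integral orbits of order $n$ with the invariants of $E$. For a measurable set $\Sigma\subset\Z_p^2$, fact (c) gives
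\begin{align}\label{eq:padic}
\int_{\substack{v\in V(\Z_p)\\(A(v),B(v))\in\Sigma}}\frac{dv}{m_p(v)}=|\mathcal J|_p\vol G(\Z_p)\int_\Sigma\frac{o_p(A,B)}{\#E_{A,B}(\Q_p)[n]}\,dA\,dB.
\end{align}
Here $o_p(A,B)$ counts the $G(\Q_p)$-orbits with these invariants which meet $V(\Z_p)$. By (a) and the local Euler characteristic formula, $o_p\le n^6$. The same identity holds if both sides are restricted to soluble elements. The integrand on the right is then at most $\#(E(\Q_p)/nE(\Q_p))/\#E(\Q_p)[n]=|n|_p^{-1}$.

\begin{definition}
A \emph{local condition} $\Sigma$ is a choice, for every $p$, of a compact open set $\Sigma_p\subset\Z_p^2$ consisting of primitive pairs with $D\ne0$. Let $\mu(\Sigma)$ be the product of their measures. Let $\mathcal E(\Sigma,\Omega)$ be the set of curves $E_{A,B}$ for which $(A,B)$ lies in $\Omega$ and in every $\Sigma_p$.
\end{definition}

\begin{proposition}\label{p:upper}
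For $1\le n\le5$, a local condition $\Sigma$, and a semialgebraic set $\Omega\subset\{H<1\}$, we have
\begin{align}
\limsup_{T\to\infty}\ T^{-5/6}\sum_{E\in\mathcal E(\Sigma,\Omega_T)}\#\Sel_n(E)\le\sigma(n)\mu(\Sigma)|\Omega| .
\end{align}
\end{proposition}

\begin{proof}
Let $n\ge2$. Let $\phi_p(v)$ be $1/m_p(v)$ if $v$ is soluble over $\Q_p$ with invariants in $\Sigma_p$, and zero otherwise. Solubility is locally constant in a smooth proper family. Together with Lemma~\ref{l:period}, this shows that $\phi_p$ is locally constant on $V(\Z_p)$, and hence periodic. Apply Proposition~\ref{p:orbits} to $\prod_{p\le z}\phi_p$, and let $T$ and then $z$ tend to infinity. By \eqref{eq:mass}, \eqref{eq:padic}, (d), and the product formula for $\mathcal J/n$, we get
\begin{align}\label{eq:weighted}
\limsup_{T\to\infty}\ T^{-5/6}\sum_{E\in\mathcal E(\Sigma,\Omega_T)}\frac{s_n(E)}{\#E(\Q)[n]}\le n\,\mu(\Sigma)|\Omega|.
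\end{align}
For $n=1$, the same bound follows by counting lattice points in $\Omega_T$.

The pairs $(A,B)$ with $E_{A,B}(\Q)[n]\ne0$ form a thin set in the sense of Serre, because the generic curve has no rational torsion. So there is $c<1$ such that they occupy at most $cp^2$ classes modulo $p$ for infinitely many $p$ \cite[Theorem~3.6.2]{Serre}. Those which satisfy $\Sigma$ therefore satisfy a local condition of measure zero. By \eqref{eq:orders} and \eqref{eq:weighted}, they contribute $o(T^{5/6})$. For the other curves, we sum \eqref{eq:weighted} over the divisors of $n$.
\end{proof}

The conductor enters through the positive integer
\begin{align}
q(E)=16|D|/N_E .
\end{align}
Let $\omega(q)$ and $\rad(q)$ denote the number and the product of the primes dividing $q$.

\begin{proposition}\label{p:uniform}
There is a constant $C$ such that, for $1\le n\le5$, $q\ge1$, $\eta>0$ and $T\ge1$,
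\begin{align}
\sum_{q(E)=q,\ (A,B)\in\Gamma(\eta)_T}\#\Sel_n(E)\ll\frac{C^{\omega(q)}}{q\rad(q)}\,\eta\,T^{5/6}+q^CT^{5/6-\theta}.
\end{align}
\end{proposition}

\begin{proof}
Suppose that $p^k$ exactly divides $q$, with $k\ge1$. For $p\ge5$, let $\Sigma_p$ be the set of primitive pairs in $\Z_p^2$ such that either $p\nmid A$ and $\ord_pD=k+1$, or $p\mid A$ and $\ord_pD=k+2$. For $p\le3$, let it be the set of primitive pairs with $k\le\ord_p(16D)\le k+8$. The conductor exponent is $1$ and $2$ in the first two cases, and it never exceeds $8$. So every curve with $q(E)=q$ lies in $\Sigma_p$. This set is a union of classes modulo $p^{k+9}$.

We claim that $\Sigma_p$ has measure $O(p^{-k-1})$. If $p\le3$, one of the partial derivatives of $D$ has bounded valuation at each primitive pair, and the claim follows from Hensel's lemma. Let $p\ge5$. If $p\nmid A$, then $A$ determines $B$ modulo $p^{k+1}$ up to sign. If $p\mid A$, put $e=k+2$. When $3\ord_pA\ne2\ord_pB$, primitivity gives $e\in\{3,4,6,8,9,10\}$, and the measure is at most
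\begin{align}
p^{-\lceil e/3\rceil-\lceil e/2\rceil}\le p^{1-e}.
\end{align}
Otherwise $\ord_pA=2$ and $\ord_pB=3$, and the measure is at most $2p^{-5}p^{6-e}=2p^{1-e}$. This proves the claim.

For $n\ge2$, let $\phi_p(v)$ be $1/m_p(v)$ if the invariants of $v$ lie in $\Sigma_p$, and zero otherwise. By Lemma~\ref{l:period}, the function $\phi=\prod_{p\mid q}\phi_p$ is periodic modulo a bounded power of $q$. By \eqref{eq:padic} and the claim, $\nu(\phi)\le C^{\omega(q)}/(q\rad(q))$. Proposition~\ref{p:orbits}, together with \eqref{eq:cone} and \eqref{eq:mass}, now gives the asserted bound for the sum of $s_n(E)$. For $s_1(E)$, we count the lattice points of $\Gamma(\eta)_T$ in each admissible class modulo $q^{10}$, with an error $O(T^{1/2})$ per class. We conclude by \eqref{eq:orders}.
\end{proof}

\section{The example of binary quartic forms}\label{s:5}
Before turning to the conductor, we work out a case in which only the real place causes difficulty. Let $n=2$, so that $G=\mathrm{PGL}_2$ and the $G(\Z)$-orbits are the usual $\GL_2(\Z)$-classes. The classical invariants of a quartic form are $I=-48A$ and $J=-1728B$, and its discriminant is
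\begin{align}
\Delta=(4I^3-J^2)/27=-2^{12}D.
\end{align}
In this section, areas are measured by $dI\,dJ$. Let $a_\pm$ be the area of $\{0<\pm\Delta<1\}$, which is finite by \eqref{eq:cone}.

\begin{lemma}\label{l:models}
The number of classes of integral binary quartic forms with given invariants and $\Delta\ne0$ is $O(|\Delta|^\epsilon u)$, where $u$ is the largest integer such that $u^{12}\mid\Delta$.
\end{lemma}

\begin{proof}
The class of a form in $H^1(\Q,E[2])$ is the torsor of its roots, which is unramified outside $6\Delta$. By Proposition~\ref{p:H1}, our forms lie in $O(|\Delta|^\epsilon)$ rational orbits. The rational orbit of $f$ contains at most $\prod_pm_p(f)$ integral classes.

Put $e=\ord_p\Delta$. A coset counted by $m_p(f)$ is given by an integer $k\ge0$ and a point $z\in\mathbb P^1(\Z/p^k)$, such that the restriction of $f$ to the lattice spanned by $z$ and $p^k\Z_p^2$ has coefficients divisible by $p^{2k}$. Factor $f$ over $\overline\Q_p$ as a constant of valuation $t$ times primitive linear forms $L_1,\dots,L_4$. Put $e_i=\min\{k,\ord_pL_i(z)\}$, numbered so that $e_1\ge\dots\ge e_4$. By Gauss's lemma, $t+e_1+e_2+e_3+e_4\ge2k$. The resultant of $L_i$ and $L_j$ has valuation at least $\min\{e_i,e_j\}$, so
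\begin{align}
e\ge6t+2e_2+4e_3+6e_4\ge\max\{k,\ 12(k-e_1)\}.
\end{align}
Thus $k\le e$, and $\ord_pL_i(z)\ge k-e/12$ for some $i$. Given $k$ and $i$, this leaves at most $2p^{\lfloor e/12\rfloor}$ points $z$. Hence $m_p(f)\le8(e+1)p^{\lfloor e/12\rfloor}$, and $m_p(f)=1$ when $e=0$.
\end{proof}

\begin{theorem}\label{t:quartic}
Granting Theorem~\ref{t:vojta}, the number of $\GL_2(\Z)$-classes of irreducible integral binary quartic forms with $0<\pm\Delta<X$ is asymptotic to $c_\pm a_\pm X^{5/6}$, where $c_+=\zeta(2)/18$ and $c_-=\zeta(2)/27$.
\end{theorem}

\begin{proof}
By \cite[\S2]{BS2}, there are three real orbits with given invariants when $\Delta>0$, with stabilisers of order $4$, and there is one when $\Delta<0$, with stabiliser of order $2$. They all have bounded representatives as in (e), and $|\mathcal J|\vol(\mathcal F)=2\zeta(2)/27$. An irreducible form has $v_0\ne0$. Moreover, only $O(T^{3/4+\epsilon})$ classes of height less than $T$ have a non-trivial stabiliser in $G(\Z)$.

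The proof of Proposition~\ref{p:orbits}, applied to all real orbits with $\phi=1$, therefore bounds the number of irreducible classes with invariants in $\Omega_T$ by
\begin{align}\label{eq:quartic}
c_\pm|\Omega|T^{5/6}+O(T^{5/6-\theta})
\end{align}
for every semialgebraic $\Omega\subset\{H<1,\ \pm\Delta>0\}$. When $\Omega$ is this whole set, the bound is asymptotically attained \cite[Theorem~1.6]{BS2}. Applying \eqref{eq:quartic} to the complement, we see that it is asymptotically attained for every fixed $\Omega$.

Consider now the classes with $0<\pm\Delta<X$. For fixed $Z_0\ge1$, those with $H<Z_0X$ number
\begin{align}
\bigl(c_\pm\,|\{0<\pm\Delta<1,\ H<Z_0\}|+o(1)\bigr)X^{5/6}.
\end{align}
By \eqref{eq:cone} and \eqref{eq:quartic}, those with $ZX/2\le H<ZX$ number $O(Z^{-1/6}X^{5/6}+(ZX)^{5/6-\theta})$. For small $\delta>0$, the range $Z_0X\le H\le X^{1+\delta}$ thus contributes $O(Z_0^{-1/6}X^{5/6})+o(X^{5/6})$.

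Finally, suppose that $H>X^{1+\delta}$, and fix $u$ as in Lemma~\ref{l:models}. For large $X$, the curve $E\colon y^2=x^3-27Ix-27J$ has $IJ\ne0$ and $\rho(E)\gg H/|\Delta|>X^\delta$. Its conductor exponent is at most $\min\{2,\ord_p\Delta\}$ for $p\ge5$, so $N_E\ll X/u^{10}$. The pair $(-27I,-27J)$ is obtained from the primitive pair of $E$ by scaling with a divisor of $3u$, so each curve arises from $O(u)$ pairs. By Theorem~\ref{t:JOP} and Lemma~\ref{l:models}, this range contributes
\begin{align}
\ll\sum_{u\ge1}u^2X^{\epsilon}(X/u^{10})^{5/6}X^{-\delta/6}=o(X^{5/6}).
\end{align}
The theorem follows on letting $Z_0$ tend to infinity.
\end{proof}

\section{The average rank of elliptic curves ordered by conductor}\label{s:6}
We come to the main result. Let $\mathcal C(E)$ denote either the conductor of $E$ or the absolute value of its minimal discriminant. In both cases $N_E\mid\mathcal C(E)\mid16D$.

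\begin{theorem}\label{t:main}
Let $n\in\{2,3,4,5\}$, and order the elliptic curves over $\Q$ by $\mathcal C(E)$.
\begin{enumerate}
\item[\rm(i)] There is an absolute constant $\delta>0$ such that the average size of $\Sel_n(E)$ over the curves with $H(E)\le N_E^{1+\delta}$ is $\sigma(n)$. This does not depend on Theorem~\ref{t:vojta}.
\item[\rm(ii)] Granting Theorem~\ref{t:vojta}, the average size of $\Sel_n(E)$ over all curves is $\sigma(n)$.
\end{enumerate}
In either case the average rank is at most $21/20$, and the curves of rank $0$ or $1$ have lower density at least $19/24$.
\end{theorem}

The proof occupies the remainder of the paper. Call a local condition \emph{large} if, for almost all $p$, the set $\Sigma_p$ contains every pair with $p^2\nmid D$. We need the theorems of Bhargava and Shankar for large families.

\begin{theorem}\label{t:BS}
For a large local condition $\Sigma$, for $\Omega=\{H<1\}$ and for $1\le n\le5$, we have
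\begin{align}\label{eq:BS}
\sum_{E\in\mathcal E(\Sigma,\Omega_T)}\#\Sel_n(E)=\sigma(n)\mu(\Sigma)|\Omega|T^{5/6}+o(T^{5/6}).
\end{align}
\end{theorem}

\begin{proof}
The cases $n=1,2$ are in \cite[\S3]{BS2}, and the cases $n=3,4,5$ are in \cite{BS3}, \cite{BS4} and \cite{BS5} respectively.
\end{proof}

\begin{proposition}\label{p:bounded}
For fixed $Z_0\ge1$, we have
\begin{align}
\sum_{\mathcal C(E)<X,\ \rho(E)\le Z_0}\bigl(\#\Sel_n(E)-\sigma(n)\bigr)=o(X^{5/6}).
\end{align}
If $Z_0$ is large enough, the sum has $\gg X^{5/6}$ terms.
\end{proposition}

\begin{proof}
Let $\Omega\subset\{H<1\}$ be semialgebraic. Proposition~\ref{p:upper} gives upper bounds for $\Omega$ and for its complement in $\{H<1\}$, and Theorem~\ref{t:BS} says that their sum is attained. So \eqref{eq:BS} holds for $\Omega$. After rescaling, it holds for every bounded semialgebraic set.

If $\rho(E)\le Z_0$, then $q(E)\le32Z_0$, and $r(E)=16|D|/\mathcal C(E)$ divides $q(E)$. Fix one of the finitely many possible values $(q,r)$. The conductor exponent and the valuation of the minimal discriminant are locally constant where $D\neq0$, and $\ord_p(16D)\le\ord_pq+8$. Thus the requirement $(q(E),r(E))=(q,r)$ is a local condition $\Sigma$. It is large, since $p\nmid q(E)$ whenever $p\ge5$ and $p^2\nmid D$. The curves in our sum with this value of $(q,r)$ are precisely those in $\mathcal E(\Sigma,\Omega_X)$, where
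\begin{align}
\Omega=\{16|D|<r,\quad qH\le16Z_0|D|\}.
\end{align}
This set is bounded. Comparing \eqref{eq:BS} for $n$ and for $1$ gives the first assertion.

For the second, take the value $(q,r)$ of any one curve. Then every $\Sigma_p$ is non-empty and has measure $1-O(p^{-2})$, so $\mu(\Sigma)>0$. Also $|\Omega|>0$ when $Z_0$ is large.
\end{proof}

\begin{proposition}\label{p:middle}
There is an absolute constant $\delta\in(0,1]$ such that, uniformly in $Z_0\ge1$,
\begin{align}
\sum_{N_E<X,\ Z_0<\rho(E)\le X^\delta}\#\Sel_n(E)\ll Z_0^{-1/7}X^{5/6}.
\end{align}
\end{proposition}

\begin{proof}
Consider the curves with $N_E<X$ and $Z/2<\rho(E)\le Z$, where $1\le Z\le2X^\delta$. They satisfy
\begin{align}
q(E)\le32Z,\qquad H(E)<ZX,\qquad\frac{|D|}{H(E)}=\frac{q(E)}{16\rho(E)}<\frac{q(E)}Z .
\end{align}
Apply Proposition~\ref{p:uniform} with $T=ZX$ and $\eta=q/Z$, and sum over $q$. These curves contribute
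\begin{align}
\ll Z^{-1/6}X^{5/6}\sum_{q\le32Z}\frac{C^{\omega(q)}}{\rad(q)}+Z^{C+2}X^{5/6-\theta}.
\end{align}
The sum over $q$ is $O(Z^\epsilon)$, because
\begin{align}
\sum_{q\ge1}\frac{C^{\omega(q)}}{q^\epsilon\rad(q)}=\prod_p\Bigl(1+\frac C{p(p^\epsilon-1)}\Bigr)<\infty .
\end{align}
If $\delta\le\theta/(C+3)$, the whole contribution is therefore $O(Z^{-1/7}X^{5/6})$. It remains to sum over $Z=2Z_0,4Z_0,\dots$.
\end{proof}

We can now finish the proof of Theorem~\ref{t:main}. Since $\mathcal C(E)<X$ implies $N_E<X$, Proposition~\ref{p:bounded}, Proposition~\ref{p:middle} and Corollary~\ref{c:deep} together cover all curves with $\mathcal C(E)<X$. They give
\begin{align}\label{eq:final}
\sum_{\mathcal C(E)<X}\bigl(\#\Sel_n(E)-\sigma(n)\bigr)=o(X^{5/6})+O(Z_0^{-1/7}X^{5/6})+O(X^{5/6-\delta/6+\epsilon}).
\end{align}
The number of terms is $\gg X^{5/6}$. Letting $X$ and then $Z_0$ tend to infinity, we obtain (ii).

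The curves in (i) satisfy $\rho(E)\le N_E^\delta\le X^\delta$, and they include all but finitely many of the curves with $\rho(E)\le Z_0$. For these curves \eqref{eq:final} holds without its last term, which is the only one that depends on Theorem~\ref{t:vojta}. This proves (i).

The consequences for the rank follow as in \cite{BS5}. A curve of rank $r$ has $\#\Sel_5(E)\ge5^r\ge20r-15$, so the average rank is at most $(6+15)/20=21/20$. If $\alpha$ is the upper density of the curves of rank at least two, then $1+24\alpha\le6$, and so $\alpha\le5/24$. \qed

\end{document}
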